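# Exact thresholds for testing community changes in the stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gangrade, Venkatesh, Nazer and Saligrama determined, up to unspecified constant factors, the signal-to-noise ratio needed to detect that $s$ vertices of a two-community block model have changed community. We give a necessary and sufficient condition for both goodness-of-fit and two-sample testing. It covers every $s$, allows degrees from constant to linear, and is attained in polynomial time. For two-sample testing it excludes only the window around one critical value. At constant degree the two-sample threshold is $(a-b)^2=a+b$, half the Kesten–Stigum threshold. Above it, $s$ changes are detectable if and only if $s/\sqrt n\to\infty$, even when neither graph alone permits any recovery of its communities.

## 1. Introduction

### 1.1 The problems

Let $n$ be even and let $x\in\{\pm1\}^n$ be balanced, meaning $\sum_i x_i=0$. Under $P_x$, each pair $ij$ is an edge independently, with probability $p=a/n$ if $x_i=x_j$ and $q=b/n$ otherwise. Let $d(x,y)$ be the Hamming distance from $x$ to the nearer of $\pm y$. We study the two problems of [GVNS], in which all labelings are balanced.

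* **Goodness of fit** ($k=1$). Given $x^0$ and $G\sim P_x$, test $d(x,x^0)=0$ against $d(x,x^0)\ge s$.
* **Two-sample testing** ($k=2$). Given independent $G\sim P_x$ and $H\sim P_y$, test $d(x,y)=0$ against $d(x,y)\ge s$.

Let $R_k$ be the infimum over tests of the worst type I error plus the worst type II error. Problem $k$ is *solvable* if $R_k\to0$.

The parameters $a\ne b$ and the integer $1\le s\le 2\lfloor n/4\rfloor$ are known and may depend on $n$. As in [GVNS], we assume $a+b\le n/4$ and $1/K\le a/b\le K$ for a fixed $K$. Put $\bar p=(p+q)/2$ and
$$\Lambda=\frac{(a-b)^2}{a+b},\qquad \lambda=\frac{\Lambda}{1-\bar p}=\frac{n(p-q)^2}{2\bar p(1-\bar p)}\le n .$$
Thus $\lambda\sim\Lambda$ when the degrees are $o(n)$.

### 1.2 Previous results

The best bounds we know for these problems are those of [GVNS].

* Goodness of fit is solvable if $s\Lambda\to\infty$ and $s^2\Lambda/n\to\infty$.
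* Two-sample testing is solvable if $s\ge n^{1/2+\gamma}$, $C\le a,b\le(n/2)^{1/3}$, and $\Lambda$ exceeds a large constant.
* Two-sample testing is unsolvable if $\Lambda$ is below a small constant and $s\le(1/2-c)n$.
* Both problems require $\Lambda\ge c\log(1+n/s^2)$. For $s\le n^{1/2-\gamma}$, recovering the communities matches this up to a constant factor.

The appendix of [GVNS] also asserts two-sample impossibility for $\Lambda<1$ and $\limsup s/n<1/2$. The total-variation bound used there is vacuous for $\Lambda$ near 1, and Section 4 supplies the missing step. That paper asks for the exact constants and for a two-sample test that does not use partial recovery. It also conjectures that the restriction $a,b\le(n/2)^{1/3}$ is unnecessary.

Sharp boundaries are known in related models with independent observations. These include sparse normal means [In, DJ] and equality of two Gaussian clusterings [GM]. Kotekal [Ko, §4.7] studies a sparse mixture problem motivated by two-sample testing of block models. Tests for related network hypotheses appear in [LL, BAC], and detection and recovery thresholds for several layers in [MN, GHL].

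### 1.3 New results

Let $X\sim\mathrm{Bin}(n/2,p)$ and $X'\sim\mathrm{Bin}(n/2,q)$ be independent, and set
$$\kappa=\log\frac{p(1-q)}{q(1-p)},\qquad U=\kappa(X-X').$$
This is the log-likelihood ratio for the label of one vertex when all other labels are known. Let $U'$ be an independent copy. For $0<\epsilon\le1$ define
$$h_1(\epsilon)=E\min\{1,\epsilon e^{U}\},\qquad h_2(\epsilon)=E\min\{1,\epsilon e^{U},\epsilon e^{U'}\},\qquad \Gamma_k=\frac{s\,h_k(s/n)}{1-h_k(s/n)}.$$

**Theorem 1.**

(a) If $\liminf\lambda>0$, then $R_1\to0$ if and only if $\Gamma_1\to\infty$.

(b) If $\liminf\lambda>1$, then $R_2\to0$ if and only if $\Gamma_2\to\infty$. The "only if" part needs only $\liminf\lambda>0$.

(c) If $\limsup\lambda<1$, then $\liminf R_2>0$ for every $s$.

In (a) and (b), randomized polynomial-time tests succeed whenever $\Gamma_k\to\infty$.

The next theorem uses only signed cycle counts of $G+H$, with no recovery step.

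**Theorem 2.**

(a) Fix $\gamma>0$. If $\lambda\ge1+\gamma$ and $n$ is large, a randomized polynomial-time two-sample test has risk at most
$$\frac{C_\gamma}{\lambda}\Big(\frac n{s^2}+\frac{\log^2n}{n}\Big).$$

(b) If $\lambda\ge1$ and $s/n^{2/3}\to\infty$, then $R_2\to0$.

**Corollary 3.**

(i) *Constant degrees.* Fix $a,b$. If $\Lambda<1$, two-sample testing is unsolvable for every $s$. If $\Lambda>1$, it is solvable if and only if $s/\sqrt n\to\infty$. If $\Lambda=1$, it is solvable for $s/n^{2/3}\to\infty$ and unsolvable for $s=O(\sqrt n)$.

(ii) *Logarithmic degrees.* Let $s=n^{\sigma+o(1)}$ with $0<\sigma<1/2$, and let $a=a_0\log n$ and $b=b_0\log n$. Put
$$I(\theta)=\tfrac12\big(a_0^{1+\theta}b_0^{-\theta}+b_0^{1+\theta}a_0^{-\theta}-a_0-b_0\big),\qquad E_k=\min_{0\le\theta\le1}\{\sigma-\theta(1-\sigma)+kI(\theta/k)\}.$$
Problem $k$ is solvable if $E_k>0$ and unsolvable if $E_k<0$.

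(iii) *Larger degrees.* With $s$ as in (ii) and $a/b\to1$, the sharp threshold for $\lambda/\log n$ in problem $k$ is $r_k$, where
$$r_1=\begin{cases}(1-\sqrt\sigma)^2,&\sigma\le\frac14,\\ \frac12-\sigma,&\sigma\ge\frac14,\end{cases}\qquad r_2=\begin{cases}1-\sqrt{\sigma(2-\sigma)},&\sigma\le\frac15,\\ \frac23(1-2\sigma),&\sigma\ge\frac15.\end{cases}$$

(iv) *Bounded $s$.* Each problem is solvable if and only if $\big(\frac12(a-b)\kappa-\log n\big)/\sqrt{\log n}\to\infty$.

At constant degree, recovery from one graph is impossible for $\Lambda\le2$ [MNS]. So for $1<\Lambda\le2$ we detect a vanishing fraction of changes between two partitions, neither of which can be estimated from its own graph.

The curves in (iii) are the Gaussian boundaries of [In, DJ] and [GM], here proved for graphs. For comparison, recovery with $s$ errors has threshold $4(1-\sigma)$ in this regime [ZZ], more than four times larger.

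We do not fully resolve two-sample testing when $\lambda\to1$. We also do not optimize the rate at which the risk vanishes, or adapt to unknown $a,b$.

**Borrowed ideas.** We use signed cycles [BM], long self-avoiding walks with color coding [AYZ, HS], leave-one-out clustering [GMZZ], and truncated second moments [In]. The role of the minimum of two scores comes from [GM].

## 2. One-vertex estimates

Constants $c,C>0$ depend only on $K$ and on fixed bounds assumed in the section at hand. We take $n$ large.

Let $w(\xi)=\kappa\xi+\log\frac{1-p}{1-q}$ be the log-likelihood ratio of $\mathrm{Ber}(p)$ against $\mathrm{Ber}(q)$. A *term* is a variable $\pm w(\xi)$, where $\xi$ is Bernoulli with mean between $p$ and $q$. The variable $U$ is a sum of $n$ independent terms. Half are $w(\xi)$ with $\xi\sim\mathrm{Ber}(p)$, and half are $-w(\xi)$ with $\xi\sim\mathrm{Ber}(q)$.

We have $|\kappa|\asymp|p-q|/\bar p$ and $|w(0)|\le C|p-q|$. So a term $W$ satisfies $|W|\le C$ and $EW^2\le C\lambda/n$. Also $|EW|\le\kappa(p-q)\le C\lambda/n$, since the means of $w$ under the two laws have opposite signs. Hence a sum $\Delta$ of $N$ independent terms satisfies
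$$Ee^{\theta\Delta}\le e^{CN\lambda/n}\qquad(|\theta|\le16).\tag{1}$$
Call $\Delta$ *short* if $N=O(n/\lambda)$. If $\Sigma$ is the sum of the absolute values of at most four short sums, possibly dependent on one another, Hölder's inequality gives
$$Ee^{4\Sigma}\le C.\tag{2}$$

Direct calculation gives
$$\lambda\le EU\le C\lambda,\qquad \operatorname{Var}U\asymp\lambda,\qquad P(U=-u)=e^{-u}P(U=u).\tag{3}$$
The first inequality is Jensen's, applied to $\kappa=\int_q^p\frac{dr}{r(1-r)}$. It follows that $P(U\ge0)\ge1/2$ and $P(U\ge\lambda/2)\ge1-C/\lambda$. With (1), this yields
$$c\min\{1,\epsilon e^{\lambda/2}\}\le h_k(\epsilon)\le\epsilon e^{C\lambda},\qquad\text{and}\qquad h_k(s/n)\to1\ \text{ if }\lambda\ge2\log n.\tag{4}$$

Write $\phi(u)=\min\{1,\epsilon e^u\}$ and $\phi(u,v)=\phi(\min\{u,v\})$. In the next two lemmas, $h_k=h_k(\epsilon)$.

**Lemma 4.** Obtain $U_\circ,U'_\circ$ from $U,U'$ by deleting $O(n/\lambda)$ terms. Let $\Delta,\Delta'$ be short sums, jointly independent of $(U_\circ,U'_\circ)$. Then $u=U_\circ+\Delta$ and $v=U'_\circ+\Delta'$ satisfy
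$$E\phi(u)\le Ch_1,\quad E\phi(u,v)\le Ch_2,\quad E\phi(-u)^2\le C\epsilon h_1,\quad E\phi(u,-v)^2\le C\epsilon h_2 .$$

*Proof.* Each of the four functions has a logarithm that is 2-Lipschitz in each argument. By (2) and Jensen's inequality, adding or removing independent short sums changes its expectation by a bounded factor. So we may take $(u,v)=(U,U')$. The first two bounds are then definitions. By (3), $E\phi(U,-U')^2=E[e^{-U'}\phi(U,U')^2]\le\epsilon h_2$. The third bound follows in the same way. ∎

Put $\pi=p(1-q)+q(1-p)$ and
$$\Psi(\theta)=\log Ee^{\theta U}=\tfrac n2\log\{1+\pi(\cosh\theta\kappa-1)+(p-q)\sinh\theta\kappa\}.\tag{5}$$
On $[0,1]$ we have $0\le\Psi''\le C\lambda$, because the tilted Bernoulli means are at most $C\bar p$.

**Lemma 5.** Let $g_k(\theta)=\theta\log\epsilon+k\Psi(\theta/k)$. Then
$$\min_{[0,1]}g_k-C\sqrt\lambda-\log2\le\log h_k\le\min_{[0,1]}g_k.$$

*Proof.* Let $\bar U$ be the average of the $k$ copies of $U$. The upper bound follows from $\phi\le(\epsilon e^{\bar U})^\theta$.

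For the lower bound, let $\theta$ be the minimizer and tilt the law by $e^{\theta\bar U}$. With tilted probability at least $1/2$, all $k$ copies lie within $C\sqrt\lambda$ of $\Psi'(\theta/k)=g_k'(\theta)-\log\epsilon$. Therefore
$$h_k\ge\tfrac12e^{g_k(\theta)-C\sqrt\lambda}\,\min\{1,e^{g_k'(\theta)}\}\,e^{-\theta g_k'(\theta)}.$$
Either $g_k'(\theta)=0$, or $\theta=0$ and $g_k'(0)\ge0$, or $\theta=1$ and $g_k'(1)\le0$. In each case the last two factors multiply to 1. ∎

We need two further tools. First, if the $f_i$ are functions of independent variables and each variable enters at most two of them, then
$$\operatorname{Var}\sum_if_i\le2\sum_i\operatorname{Var}f_i,\qquad E\prod_i|f_i|\le\prod_i\|f_i\|_2.\tag{6}$$
The first inequality holds because each nonempty set of variables carries a Hoeffding component of at most two $f_i$. The second is Finner's inequality [Fi].

Second, *resampling at rate $\eta$* replaces each edge indicator, independently with probability $\eta$, by a fresh $\mathrm{Ber}(\bar p)$ variable. It preserves the labels and $\bar p$, and multiplies $p-q$ by $1-\eta$.

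## 3. The cycle test: proof of Theorem 2

Choose the sign of $y$ so that $D=\{i:x_i\ne y_i\}$ has size $t=d(x,y)\le n/2$. Define
$$Y_{ij}=\frac{G_{ij}+H_{ij}-2\bar p}{p-q},\qquad Z_\ell=\frac1{(n)_\ell}\sum_{i_1,\dots,i_\ell\ \rm distinct}Y_{i_1i_2}Y_{i_2i_3}\cdots Y_{i_\ell i_1},$$
where $\ell\ge3$ and $(n)_\ell$ is the falling factorial.

The mean $EY_{ij}=(x_ix_j+y_iy_j)/2$ is zero if $ij$ joins $D$ to $D^c$, and is $x_ix_j$ otherwise. So $EZ_\ell=1$ under the null, and in general
$$EZ_\ell=\frac{(n-t)_\ell+(t)_\ell}{(n)_\ell}\le(1-t/n)^{\ell-1}\le e^{-\ell t/(2n)}.\tag{7}$$

**Lemma 6.** Let $\rho=1/\lambda+1/n$ and $L\le\sqrt n$. Suppose $\beta:=\frac{2L^2}n\sum_{j=1}^L\rho^j\le\frac12$. Then for all balanced $x,y$ and $3\le\ell,\ell'\le L$,
$$|\operatorname{Cov}(Z_\ell,Z_{\ell'})|\le C\big(\beta+\mathbf 1_{\ell=\ell'}\,\ell\rho^\ell\big).$$

*Proof.* Let $W_{ij}=EY_{ij}^2$. Balance and the inequality $p(1-p)+q(1-q)\le2\bar p(1-\bar p)$ give
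$$\sum_jW_{ij}\le\rho n^2,\qquad W_{ij}\le2\rho n.$$
Edge-disjoint cycles give independent products. For other pairs of cycles, since $|EY_{ij}|\le1$, the absolute covariance is at most the product of $W_e$ over the shared edges. We sum this bound over pairs of vertex sequences.

Pairs describing the same cycle contribute at most $2\ell\cdot n(\rho n^2)^{\ell-1}\cdot2\rho n=4\ell\rho^\ell n^{2\ell}$.

For distinct cycles, the shared edges form $r\ge1$ vertex-disjoint paths, of lengths $j_1,\dots,j_r\ge1$. Each path has at most $2L^2$ choices of positions and relative direction in the two sequences. Summing over the vertices of a path of length $j$ gives at most $n(\rho n^2)^j$. The remaining positions can be filled in at most $n^{\ell+\ell'-2\sum(j_i+1)}$ ways. So these pairs contribute at most
$$n^{\ell+\ell'}\sum_{r\ge1}\beta^r\le2\beta n^{\ell+\ell'}.$$
Finally, $n^\ell/(n)_\ell\le C$ for $\ell\le\sqrt n$. ∎

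*Proof of Theorem 2(a).* Here $\rho\le\min\{2/\lambda,1-c_\gamma\}$. Take $\ell=\lceil C_\gamma\log n\rceil$ with $\rho^\ell\le n^{-2}$. Lemma 6 gives $\operatorname{Var}Z_\ell\le C_\gamma\ell^2/(n\lambda)$.

Reject when $Z_\ell<\frac12(1+e^{-\ell s/(2n)})$. By (7), the null and alternative means lie on opposite sides of this threshold, at distance at least $c\min\{1,\ell s/n\}$. Chebyshev's inequality gives the stated risk.

For the running time, color the vertices independently and uniformly with $\ell$ colors. The part of $Z_\ell$ coming from cycles that use every color can be computed in $2^\ell\,\mathrm{poly}(n)$ operations, by dynamic programming over color sets. Dividing it by $\ell!/\ell^\ell\ge e^{-\ell}$ gives an estimate of $Z_\ell$ that is unbiased given the graphs.

This estimate has second moment at most $Ce^{2\ell}$, since the proof of Lemma 6 bounds the sum of absolute covariances. Averaging over $\lceil n^2e^{2\ell}\rceil$ colorings therefore adds only $O(n^{-2})$ to the variance. ∎

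*Proof of Theorem 2(b).* Put $\omega=s/n^{2/3}$, $L_0=\lceil n^{1/3}\omega^{-2/3}\rceil$ and $L=\lceil n^{1/3}\omega^{-1/3}\rceil$. Let
$$A=\sum_{\ell=L_0}^L\frac1\ell\to\infty,\qquad T=\frac1A\sum_{\ell=L_0}^L\frac{Z_\ell}\ell .$$
Under the null, $ET=1$. Under any alternative, $ET\le e^{-\omega^{1/3}/2}\to0$. Since $\rho\le1+1/n$, Lemma 6 gives $\operatorname{Var}T\le C(L^3/n+1/A)\to0$. Reject when $T<1/2$. ∎

## 4. Proof of Theorem 1(c)

Let $Q$ be the law of two independent Erdős–Rényi graphs of density $\bar p$. Let $\mathsf P_0$ be the mixture over uniform balanced $x=y$. Let $\mathsf P_1$ be the mixture over uniform balanced pairs with $d(x,y)\ge s$. Write $L_j=d\mathsf P_j/dQ$.

Under both priors, $x$ and $y$ are marginally uniform. With $(x',y')$ an independent copy of $(x,y)$, the inequality $1+u\le e^u$ and Cauchy–Schwarz give
$$E_QL_j^2=E\prod_{i<l}\Big(1+\frac{\lambda}{2n}x_ix_lx_i'x_l'\Big)\Big(1+\frac{\lambda}{2n}y_iy_ly_i'y_l'\Big)\le E\exp\Big(\frac\lambda{2n}\langle x,x'\rangle^2\Big).$$

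Put $m=n/2$. Comparing consecutive values shows that $\binom mr e^{2(r-m/2)^2/(m+1)}$ is largest at the center. Hence, for $u=4r-n$,
$$P(\langle x,x'\rangle=u)=\binom mr^2\Big/\binom nm\le Cn^{-1/2}e^{-u^2/(2n+4)}.$$
So $E_QL_j^2\le C$ when $\limsup\lambda<1$.

We also need $L_0$ to be rarely small. Fix $\eta>0$ so small that, after $p-q$ is divided by $1-\eta$ with $\bar p$ fixed, the edge probabilities stay in $(0,1)$ and $\limsup\lambda$ stays below 1. Let $\tilde L$ be the null mixture density of this stronger model. Then $E_Q\tilde L^2\le C$. Also $L_0=\mathcal T\tilde L$, where $\mathcal T$ is the tensor product of the operators $(1-\eta)\mathrm{Id}+\eta E$.

Reverse hypercontractivity [MOS, Corollary 1.11, with exponents $0$ and $\eta$] states that $E\log\mathcal Tf\ge\eta^{-1}\log Ef^\eta$ for every positive $f$ on a finite product space. By Hölder's inequality, $E_Q\tilde L^\eta\ge(E_Q\tilde L^2)^{-(1-\eta)}$. Therefore
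$$\mathrm{KL}(Q\|\mathsf P_0)=-E_Q\log L_0\le C.$$

Thus $\mathsf P_0(A_n)\to0$ implies $Q(A_n)\to0$, which implies $\mathsf P_1(A_n)\le CQ(A_n)^{1/2}\to0$. So a test whose type I error vanishes has worst type II error tending to 1. ∎

## 5. Sufficiency in Theorem 1(a) and (b)

Assume $\Gamma_k\to\infty$.

### 5.1 Reductions

By (4), $\lambda\to\infty$ along every subsequence on which $s=O(\sqrt n)$. Hence $s'=\max\{s,\sqrt n\}$ satisfies $\lambda s'^2/n\to\infty$.

Alternatives with $t\ge s'$ changes are then detected by a global test. For $k=2$, use Theorem 2(a). For $k=1$, use $\sum_{i<j}x^0_ix^0_jG_{ij}$. Its mean moves by $|p-q|\,t(n-t)$ and its variance is at most $n^2\bar p$, so the risk is $O(n/(\lambda s'^2))$.

It remains to build a test for $s\le t\le\sqrt n$, where $\lambda\to\infty$. We then reject if either test rejects. We may assume $\lambda\le2\log n$. Otherwise, resample to make $\lambda=2\log n$, after which $\Gamma_k\to\infty$ still holds by (4).

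Set $\omega=\min\{\Gamma_k,\lambda\}^{1/2}\to\infty$, $\epsilon=s/(n\omega)$ and $h=h_k(\epsilon)$. We claim that
$$\frac{sh}{1-h}\to\infty,\qquad\sqrt{n\epsilon h}\le\frac{2sh}{\sqrt\omega},\qquad\frac{\lambda^2\epsilon}h\to0.\tag{8}$$
For the first claim it suffices to consider two kinds of subsequence.

* If $h_k(s/n)$ is bounded away from 1, then $sh\ge sh_k(s/n)/\omega\ge c\sqrt{\Gamma_k}$.
* If $h_k(s/n)\to1$, then $P(U\ge\log(n/s)-1)\to1$. By Berry–Esseen, $U$ lies in any given interval of length $1+\log\omega=o(\sqrt\lambda)$ with probability $o(1)$. So $h\to1$.

The first claim gives $sh\ge1/2$, and hence the second. The third follows from (4) and $\epsilon\le n^{-1/2}$.

Fix any sequence of labelings. Let $D$ be the changed set and $t=|D|$, where either $t=0$ or $s\le t\le\sqrt n$. We treat $k=2$ first.

### 5.2 Leave-one-out labels

Let $S=G+H$.

**Lemma 7.** For each $i$, one can compute labels $\hat z^i\in\{\pm1\}^{[n]\setminus\{i\}}$ in polynomial time from $S$ with vertex $i$ deleted, with the following property. If $\mathcal E_i$ is the event that $\hat z^i$ differs from $x$ or from $-x$ in at most $Cn/\lambda$ places, then $P(\bigcap_i\mathcal E_i)\to1$.

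*Proof.* We use [LLV, Theorem 2.1]. Let $A$ be the adjacency matrix of an $N$-vertex graph with independent edges, and let $d=N\max EA_{jl}$. That theorem gives the following with probability at least $1-N^{-2}$. If the edges at any set of at most $10N/d$ vertices are deleted, leaving a graph $A'$ of maximum degree $d'$, then $\|A'-EA\|\le C(\sqrt d+\sqrt{d'})$.

Take $A=\min\{S,1\}$ with vertex $i$ removed. Then $d=(n-1)\max\{p_2,q_2\}$, where $p_2=2p-p^2$ and $q_2=2q-q^2$. Delete the edges at vertices of degree above $20d$.

If there were $r=\lceil n/d\rceil$ such vertices, some $r$-set would meet at least $10dr$ edges, although the expected number is at most $dr$. By Chernoff's bound this has probability at most $2^ne^{-10n}$. So $\|A'-EA\|\le C\sqrt d$ with probability $1-O(n^{-2})$.

At most $2tn$ off-diagonal entries of $EA$ are affected by $D$, each by $O(|p-q|)$. Hence
$$\Big\|A'-\frac{p_2+q_2}2\mathbf 1\mathbf 1^{\mathsf T}-\frac{p_2-q_2}2xx^{\mathsf T}\Big\|^2\le C\big(n\bar p+tn(p-q)^2\big).$$
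Let $\hat z^i$ be the signs of an eigenvector of $A'-\frac{p_2+q_2}2\mathbf 1\mathbf 1^{\mathsf T}$ with largest absolute eigenvalue. By the Davis–Kahan theorem it makes at most $C(n/\lambda+t)\le Cn/\lambda$ errors, up to sign. A union bound over $i$ finishes the proof. ∎

### 5.3 The two-sample statistic

Define
$$u_i=\sum_{j\ne i}\hat z^i_jw(G_{ij}),\qquad v_i=\sum_{j\ne i}\hat z^i_jw(H_{ij}),\qquad f_i=\phi(u_i,-v_i)+\phi(-u_i,v_i).$$
The value $f_i$ is unchanged by negating $\hat z^i$ or by exchanging $G$ and $H$.

Form $(G^*,H^*)$ by swapping $G_e$ and $H_e$ with probability $1/2$, independently for each pair $e$. This preserves $S$, and so preserves every $\hat z^i$. Define $u_i^*,v_i^*,f_i^*$ from these graphs. The test rejects when
$$T:=\sum_i(f_i-f_i^*)>sh\,\omega^{-1/4}.\tag{9}$$

By Lemma 7, we may insert the factors $\mathbf 1_{\mathcal E_i}$ when proving statements in probability. Row $i$ is independent of the pairs not containing $i$. Condition on those pairs and suppose $\mathcal E_i$ holds. Then we may choose the sign of $\hat z^i$ so that $\hat z^i_j=x_ix_j$ outside a set $B_i\supseteq D\cup\{i\}$ of size $O(n/\lambda)$.

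**Step 1: fluctuations of unchanged vertices.** Let $i\notin D$. The swaps do not change the law of the entries $j\notin B_i$ of row $i$. So both $(u_i,v_i)$ and $(u_i^*,v_i^*)$ have the form in Lemma 4, and
$$E\big[\mathbf 1_{\mathcal E_i}(f_i^2+f_i^{*2})\big]\le C\epsilon h.\tag{10}$$

Given $S$, the signs $\xi_e=G_e-H_e$ on pairs with $S_e=1$ are independent, and $f_i$ depends only on the signs at $i$. The same holds for the starred signs, which are uniform. Applying (6) conditionally on $S$ gives
$$\sum_{i\notin D}\big(f_i-f_i^*-E[f_i-f_i^*\mid S]\big)=O_P(\sqrt{n\epsilon h}).$$

Under the null the $\xi_e$ are also uniform, so the conditional means vanish. By (8), $T=O_P(sh/\sqrt\omega)$, and the type I error tends to 0. From now on let $t\ge s$.

**Step 2: bias of unchanged vertices.** Given $S$, the sign $\xi_e$ is uniform unless $e$ joins $D$ to $D^c$. In that case its mean is $\pm\vartheta$, where $\vartheta=(p-q)/\pi$. So for $i\notin D$, the signs at $i$ have density
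$$\prod_{j\in D:\,S_{ij}=1}(1\pm\vartheta\xi_{ij})$$
relative to uniform signs. The number of factors is $N_i\sim\mathrm{Bin}(t,\pi)$.

Since $f_i$ is an even function of these signs, the linear part of the density contributes nothing. By Cauchy–Schwarz and Parseval,
$$|E[f_i-f_i^*\mid S]|\le E[f_i^{*2}\mid S]^{1/2}\Big(\sum_{r\ge2}\binom{N_i}r\vartheta^{2r}\Big)^{1/2}.$$
The last sum has mean at most $\sum_{r\ge2}(t\pi\vartheta^2)^r/r!\le C(t\lambda/n)^2$. By (10) and (8), the total bias is $O_P(t\lambda\sqrt{\epsilon h})=o_P(th)$.

**Step 3: changed vertices after swapping.** Let $i\in D$. Given the other pairs, $u_i^*-v_i^*$ is a sum of independent symmetric variables with values in $\{0,\pm\kappa\}$. Each is nonzero with probability $\pi$ if $j\notin D$, and with probability at most $C\bar p$ if $j\in D$.

For $0\le\theta\le1$ we have $\phi(u,-v)\le\epsilon^\theta e^{\theta(u-v)/2}$. Therefore
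$$Ef_i^*\le Ce^{g^*(\theta)},\qquad g^*(\theta):=\theta\log\epsilon+n\log\{1+\pi(\cosh(\theta\kappa/2)-1)\}.$$
By (5), and because $\log(1/\epsilon)\ge\lambda/4$,
$$g^*(\theta)\le g_2(\theta)-c\theta\lambda,\qquad g^*(\theta)\le-\theta\lambda/4+C\theta^2\lambda.$$

Let $\theta_0$ minimize $g_2$ on $[0,1]$. If $\theta_0\ge\lambda^{-1/4}$, use the first bound at $\theta_0$. Otherwise $\theta_0g_2'(\theta_0)=0$, so Taylor's theorem gives $g_2(\theta_0)\ge-C\lambda\theta_0^2\ge-C\sqrt\lambda$. In that case use the second bound at $\theta=\lambda^{-1/4}$. In both cases Lemma 5 gives
$$Ef_i^*\le Ch\,e^{C\sqrt\lambda-c\lambda^{3/4}}=o(h).$$

**Step 4: the signal.** For $i\in D$, pad each of the sums $\sum_{j\notin D}x_ix_jw(G_{ij})$ and $\sum_{j\notin D}y_iy_jw(H_{ij})$ with $t$ fresh independent terms, to obtain copies $U_i,U_i'$ of $U$. These $2t$ variables are independent.

The variables $F_i=\phi(U_i,U_i')$ have mean $h$ and variance at most $h(1-h)$. By Chebyshev's inequality and (8), $\sum_{i\in D}F_i\ge th/2$ with probability tending to 1.

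On $\mathcal E_i$, the pairs $(u_i,-v_i)$ and $(U_i,U_i')$ share all terms with $j\notin B_i$. Let $\phi_\circ$ be $\phi$ evaluated at the shared parts, and let $\Sigma$ be the sum of the absolute values of the four short remainders. Then $F_i\le\phi_\circ e^\Sigma$ and $f_i\ge\phi_\circ e^{-\Sigma}$.

Given the pairs not containing $i$, the variables $\phi_\circ$ and $\Sigma$ are independent. Lemma 4 and (2) therefore give $E[\mathbf 1_{\mathcal E_i}F_i^2/f_i]\le Ch$. By Cauchy–Schwarz,
$$\sum_{i\in D}f_i\ge\frac{(\sum_{i\in D}F_i)^2}{\sum_{i\in D}F_i^2/f_i},\qquad\text{so}\qquad\frac{th}{\sum_{i\in D}f_i}=O_P(1).$$

Steps 1–3 give $T=\sum_{i\in D}f_i+o_P(th)$. Hence (9) holds with probability tending to 1. This proves sufficiency for $k=2$.

### 5.4 Goodness of fit

Put $u_i=\sum_{j\ne i}x_i^0x_j^0w(G_{ij})$, $f_i=\phi(-u_i)$ and $T=\sum_i(f_i-E_{x^0}f_i)$. Use the threshold in (9).

By Lemma 4 and (6), $\operatorname{Var}\sum_{i\notin D}f_i\le Cn\epsilon h$. With (8), this controls the type I error.

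Under an alternative, each summand of $u_i$ is stochastically no larger than under the null. So $Ef_i\ge E_{x^0}f_i$. Also $E_{x^0}f_i\le\epsilon E_{x^0}e^{-u_i}=\epsilon=o(h)$. Hence $T\ge\sum_{i\in D}f_i-o_P(th)$.

Step 4, with one score and $B_i=D$, shows that $th/\sum_{i\in D}f_i=O_P(1)$. So the test rejects with probability tending to 1. ∎

## 6. Necessity in Theorem 1(a) and (b)

Suppose $\Gamma_k\not\to\infty$. Pass to a subsequence on which $\lambda\ge c$ and $\Gamma_k\le C$. Now put $\epsilon=s/n$ and $h=h_k(\epsilon)$. Then $sh\le C$ and $h\le1-c$.

By (4), $\lambda\le2\log n$ and $\min\{s,s^2\lambda/n\}\le C$. Consequently
$$s^2\lambda/n\le C,\qquad s=O(\sqrt n),\qquad s\lambda/n\to0.\tag{11}$$

We will change an even number $t\le8s$ of vertices. Let $V$ be $U$ with $t/2$ terms of each kind deleted. Put $\tau=1+\log(1/\epsilon)$ and $\alpha=P(V>\tau)$.

Lemma 4 gives $\alpha^k\le Ch$. Moreover $P(U\ge\tau-1)^k\le h\le1-c$, and $U-V\to0$ in probability by (11). Therefore
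$$\alpha^k\le C/s,\qquad\alpha\le1-c.\tag{12}$$

### 6.1 A planting lemma

Fix a balanced $z$ and let $P=P_z\otimes P_z$. For $k=1$ the second graph is a dummy that the test ignores.

Consider $t$ *slots*. Each has a *layer*, $G$ or $H$, and a label $\pm1$. Half of the slots have each label. A *placement* $\iota$ maps the slots injectively to vertices whose $z$-labels match. Let $D$ be its image. Obtain $x$ from $z$ by flipping the vertices of layer $G$, and $y$ by flipping those of layer $H$.

For a slot $\mu$ at vertex $i$, let $A$ be the graph of its layer and $\bar A$ the other graph. Define
$$V_\mu=-\sum_{j\notin D}z_iz_jw(A_{ij}),\qquad\bar V_\mu=\sum_{j\notin D}z_iz_jw(\bar A_{ij}).$$
Under $P_x\otimes P_y$, these are $2t$ independent copies of $V$. Each slot carries a weight $\chi_\mu\in[0,1]$.

* For $k=1$, all layers are $G$, and $\chi_\mu=\mathbf 1\{V_\mu\le\tau\}$.
* For $k=2$, an *ordinary* slot has $\chi_\mu=\mathbf 1\{V_\mu\le\tau\}\big(\mathbf 1\{V_\mu<\bar V_\mu\}+\frac12\mathbf 1\{V_\mu=\bar V_\mu\}\big)$.
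* For $k=2$, at most $8\sqrt s$ slots are *spare*, with $\chi_\mu=\mathbf 1\{V_\mu\le\tau,\ \bar V_\mu\le\tau\}$.

The respective means under $P_x\otimes P_y$ are $m_\mu=1-\alpha$, $(1-\alpha^2)/2$ and $(1-\alpha)^2$. All are at least $c$.

Let $Q_z$ be the law obtained by reweighting $P_x\otimes P_y$ by $\prod_\mu\chi_\mu/m_\mu$ and averaging over a uniform placement.

**Lemma 8.** Every test $0\le\varphi\le1$ satisfies $E_{Q_z}\varphi\le C(E_P\varphi)^{1/4}$.

*Proof.* For a given placement, the density relative to $P$ is $J_\iota L_\iota$. Here $J_\iota$ is the likelihood ratio of the pairs inside $D$, and
$$L_\iota=\prod_\mu f_\mu,\qquad f_\mu=e^{V_\mu}\chi_\mu/m_\mu.$$
Under $P$, the factors $J_\iota$ and $L_\iota$ are independent, and $E_PL_\iota=1$. By (1) and (11), $E_PJ_\iota^2\le e^{Ct^2\lambda/n}\le C$.

Put $L=E_\iota L_\iota$. Two applications of Cauchy–Schwarz give
$$E_{Q_z}\varphi\le C\big(E_P[\varphi L]\big)^{1/2}\le C(E_P\varphi)^{1/4}(E_PL^2)^{1/4}.$$
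It remains to show that $E_PL^2\le C$.

Take two placements $\iota,\iota'$ with images $D,D'$. Primes will mark quantities belonging to $\iota'$. For $i\in D\cup D'$, let $\Phi_i$ be the conditional expectation under $P$ of the product of the one or two factors attached to $i$, given the pairs inside $D\cup D'$.

The rows leaving $D\cup D'$ are independent, and each inside pair enters at most two $\Phi_i$. By (6),
$$E_PL_\iota L_{\iota'}=E_P\prod_i\Phi_i\le\prod_i\|\Phi_i\|_2.\tag{13}$$

*Vertices used once.* Say $i=\iota(\mu)\notin D'$. Put $I=D'\setminus D$ and $\delta=t\lambda/n$. Let $E^\dagger$ denote expectation under the law with density $e^{V_\mu}$ relative to $P$. Then $\Phi_i=\ell\zeta$, where $\ell$ is the factor of $e^{V_\mu}$ coming from $j\in I$, and
$$\zeta=E^\dagger[\chi_\mu\mid\text{pairs }ij,\ j\in I]/m_\mu\in[0,C].$$

The set $D^c$ contains at least $n/(4t)$ disjoint sets with the same label counts as $I$. Under $E^\dagger$, the conditional expectations of $\chi_\mu$ given the corresponding pairs are independent and identically distributed. Bessel's inequality therefore gives $E^\dagger(\zeta-1)^2\le Ct/n\le C\delta$.

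By (1), both $E^\dagger\ell$ and $E^\dagger\ell^2$ are at most $1+C\delta$. Also $E^\dagger\ell=E_P\ell^2\ge1$. So $E^\dagger(\ell-1)^2\le C\delta$, and
$$\|\Phi_i\|_2^2=E^\dagger[\ell\zeta^2]=E^\dagger\zeta^2+E^\dagger(\ell-1)+E^\dagger[(\ell-1)(\zeta^2-1)]\le1+C\delta.$$
All such vertices together contribute at most $e^{Ct\delta}\le C$ to (13).

*Vertices used twice.* Say $i=\iota(\mu)=\iota'(\nu)$. Let $\Sigma$ be the sum of the absolute values of the parts of $V_\mu,\bar V_\mu,V'_\nu,\bar V'_\nu$ with $j\in D\cup D'$. These are four short sums. Let $V_\circ,\bar V_\circ$ be the remaining parts of $V_\mu,\bar V_\mu$. There are three cases.

1. The layers differ. Then $f_\mu f'_\nu\le Ce^{V_\mu+V'_\nu}$. The two exponents involve different graphs, so $\Phi_i\le Ce^\Sigma$.
2. The layers agree and both slots are spare. Then $f'_\nu\le C/\epsilon$, so $\Phi_i\le Ce^\Sigma/\epsilon$.
3. The layers agree and one slot, say $\nu$, is not spare. Then $f'_\nu\le C\epsilon^{-1}\phi(V'_\nu,\bar V'_\nu)$, with the second argument omitted when $k=1$. By a change of measure and Lemma 4,
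$$\Phi_i\le C\epsilon^{-1}e^\Sigma E_P[e^{V_\circ}\phi(V_\circ,\bar V_\circ)]\le Ce^\Sigma h/\epsilon.$$

By (4), $h/\epsilon\ge c$. So (2) gives $\|\Phi_i\|_2\le M_{\mu\nu}$, where $M_{\mu\nu}=C/\epsilon$ if both slots are spare and $M_{\mu\nu}=Ch/\epsilon$ otherwise.

For independent uniform placements, any $r$ prescribed coincidences $\iota(\mu)=\iota'(\nu)$ hold with probability at most $(4/n)^r$. Hence
$$E_PL^2\le C\,E\prod_{\mu,\nu}\big(1+M_{\mu\nu}\mathbf 1_{\iota(\mu)=\iota'(\nu)}\big)\le C\exp\Big(\frac4n\sum_{\mu,\nu}M_{\mu\nu}\Big)\le C\exp\Big(C\,\frac{s^2h+s}{n\epsilon}\Big)\le C.\qquad∎$$

### 6.2 Goodness of fit

Take $z=x^0$ and $s$ slots of each label. Every placement gives a balanced $x$ with $d(x,x^0)=2s$. The uniform mixture of these alternatives dominates $(1-\alpha)^{2s}Q_z$, and $(1-\alpha)^{2s}\ge c$ by (12).

By Lemma 8, a test with vanishing type I error has worst type II error at least $c-o(1)$. ∎

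### 6.3 Two-sample testing

We split the alternative into pieces, each comparable to a null labeling $z$. The data decide whether $z$ agrees with $x$ or with $y$ at an ordinary changed vertex. The spare vertices keep $z$ exactly balanced.

Let $r=\lceil\sqrt s\rceil$. For each of the two $x$-labels, take $2s$ ordinary and $2r$ spare slots, so $t=4s+4r\le8s$. Draw a uniform balanced $x$. Place the slots uniformly on distinct vertices with the prescribed $x$-labels, and flip all these vertices to obtain $y$. Then $y$ is balanced and $d(x,y)=t\ge s$. Let $\mathsf P_1$ be the resulting law of $(G,H)$.

Consider the $2^{4s}$ assignments $\mathfrak a$ of layers to the ordinary slots. Call $\mathfrak a$ *good* if, for each $x$-label, the number $N$ of ordinary slots assigned to $G$ satisfies $|N-s|\le r$. By Chebyshev's inequality, at least a quarter of all assignments are good.

Extend a good assignment as follows. For each $x$-label, give layer $G$ to the first $s+r-N$ spare slots and layer $H$ to the rest. Let $z$ be $x$ flipped at the slots of layer $G$.

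Exactly half of the slots of each $x$-label are flipped. So $z$ is balanced, and half of the slots have each $z$-label. For fixed $\mathfrak a$, the map $(x,\iota)\mapsto(z,\iota)$ is a bijection onto the balanced labelings with matching placements. Hence $z$ is uniform, and given $z$ we are in the setting of Section 6.1. Call the corresponding law $Q_{z,\mathfrak a}$.

For a slot at vertex $i$, the two scores are $\sum_{j\notin D}x_ix_jw(G_{ij})$ and $\sum_{j\notin D}y_iy_jw(H_{ij})$. The layer determines only which of them is called $V_\mu$. So the weight of a spare slot does not depend on its layer, and the two possible weights of an ordinary slot sum to at most 1. It follows that $\sum_{\mathfrak a}\prod_\mu\chi_\mu\le1$ pointwise.

By (12), each of these products has mean
$$2^{-4s}(1-\alpha^2)^{4s}(1-\alpha)^{8r}\ge c\,2^{-4s}.$$
Therefore, as measures,
$$\mathsf P_1\ge c\,2^{-4s}\sum_{\mathfrak a\ \rm good}E_zQ_{z,\mathfrak a}.$$

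Suppose a test has worst type I error $o(1)$. By Lemma 8 it rejects with probability $o(1)$ under every $Q_{z,\mathfrak a}$, uniformly. Its type II error under $\mathsf P_1$ is then at least $c/4-o(1)$. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 3

(i) For fixed $a,b$, (4) gives $h_2(s/n)\asymp s/n$. So $\Gamma_2\to\infty$ if and only if $s^2/n\to\infty$. Apply Theorems 1 and 2(b), noting that $\lambda\ge\Lambda$ and $\lambda\to\Lambda$.

(ii) By (5), $\Psi(\theta)/\log n\to I(\theta)$ uniformly on $[0,1]$. Lemma 5 gives $sh_k(s/n)=n^{E_k+o(1)}$. Thus $\Gamma_k\to\infty$ if $E_k>0$, and $\Gamma_k\to0$ if $E_k<0$.

(iii) If $a/b\to1$, then $\kappa\to0$, and (5) gives $\Psi(\theta)=(1+o(1))\lambda\theta(1+\theta)$. The argument for (ii) shows that the threshold for $\lambda/\log n$ is
$$\max_{0<\theta\le1}\frac{\theta(1-\sigma)-\sigma}{\theta(1+\theta/k)}.$$
The maximizer is interior for $\sigma<1/4$ when $k=1$, and for $\sigma<1/5$ when $k=2$. Otherwise it is $\theta=1$. Evaluating the maximum gives $r_k$.

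(iv) For bounded $s$, $\Gamma_k\to\infty$ means $h_k(s/n)\to1$. This condition and the stated one both force $\lambda\to\infty$. By Berry–Esseen, $h_k(s/n)\to1$ is then equivalent to $(EU-\log n)/\sqrt{\operatorname{Var}U}\to\infty$. Since $\operatorname{Var}U\asymp EU=\frac12(a-b)\kappa$, this is equivalent to the stated condition. ∎
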